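# The optimal dependence on rank in online Gaussian discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chewi, Gerber, Rigollet and Turner showed that online Gaussian discrepancy in dimension $m$ is $O(\sqrt{\log(mT)})$ in every rank $r\ge2$. The bound $O(\sqrt{\log T})$ is now known even for signs, where it is optimal. We give a rank-$r$ algorithm with Gaussian discrepancy $O(\sqrt{r\log m}+\sqrt{\log T\log r}/r)$, as one end of a family of bounds, and we prove that the second term is optimal when $m\ge 2r+2$. This determines the optimum up to universal constants for long horizons. We also show that, when $m\ge T$, no online algorithm of any rank can do better than $(\log T)^{1/4-o(1)}$. Offline, the optimum is $O(1)$.

## 1. Introduction

An oblivious adversary fixes $v_1,\dots,v_T\in\mathbb R^m$ of Euclidean norm $|v_t|\le1$. On seeing $v_t$, a randomized online algorithm of *rank $r$* outputs a unit vector $u_t\in\mathbb R^r$. Put
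$$W_t=\sum_{i\le t}v_iu_i^\top,\qquad \Phi(M)=\mathbb E\|M\xi\|_\infty,$$
where $\xi$ is a standard Gaussian vector. Let $\|M\|_{\rm row}$ be the largest Euclidean norm of a row of $M$. Then $\max_t\Phi(W_t)$ is the *online Gaussian discrepancy* of [CGRT], and $\max_t\|W_t\|_{\rm row}$ is the *online vector discrepancy*.

Throughout, $\delta\in(0,1/2]$ is the failure probability, $c$ and $C$ are universal positive constants, and
$$\ell=\log(2m),\qquad L=\log(2T/\delta).$$

### Best previous results

The main theorem of [CGRT] gives Gaussian discrepancy $O(\sqrt{\ell+L})$ for every $r\ge2$. It follows from their bound, valid with probability $1-\delta$,
$$\max_t\|W_t\|_{\rm row}\le \sqrt{\tfrac{2\log(2mT/\delta)}{r-1}}+\sqrt{\tfrac r{r-1}}.\tag{1}$$

For signs ($r=1$), Kulkarni, Reis and Rothvoss [KRR] obtained $O(\sqrt L)$ and proved a lower bound $\Omega(\sqrt{\log T})$. Aden-Ali [A] achieved $O(\sqrt L)$ in linear time. Altschuler and Tikhomirov [AT] obtain better bounds under additional Beck–Fiala assumptions on the input.

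For larger ranks, the algorithm of [CGRT] gives more than is stated there. Its $W_t$ is a difference of two Gaussian matrices with entry variance $O(1/r)$, and $\Phi$ is 1-Lipschitz in the Frobenius norm. Gaussian concentration therefore yields
$$\max_t\Phi(W_t)=O\big(\sqrt\ell+\sqrt{L/r}\big).\tag{2}$$
We take (2) as the bound to beat.

With unrestricted rank, vector discrepancy $1$ is achievable online [BN, Chapter 10], which gives Gaussian discrepancy $O(\sqrt\ell)$. Offline, $\Phi(W_T)=O(1)$ is achievable, since Guo, Fang and Lu proved the Komlós conjecture [GFL]. I know of no previous super-constant lower bound for online Gaussian discrepancy in rank $r\ge2$.

### New results

**Theorem 1.** Let $r\ge2$ and $1\le s\le r$. Given $m,T,\delta$, there is an online algorithm of rank $r$ such that, for every fixed input, with probability at least $1-\delta$,
$$\max_t\Phi(W_t)\le C\left(\sqrt{s\ell}+\sqrt{\frac{L\log(2s)}{sr}}\right),$$
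$$\max_t\|W_t\|_{\rm row}\le C\left(\sqrt{s\Big(1+\frac\ell r\Big)}+\sqrt{\frac L{sr}}\right).$$

The choice $s=1$ recovers (2). Optimizing $s$ beats (2) by an unbounded factor whenever $r\to\infty$ and $L/(r\ell)\to\infty$. The choice $s=r$ replaces the horizon term $\sqrt{L/r}$ by $\sqrt{L\log r}/r$. That term is optimal, including the logarithm.

**Theorem 2.** Let $r\ge2$, $m\ge2r+2$ and $\delta\ge e^{-T}$. For every online algorithm of rank $r$ there is a fixed input on which, with probability greater than $\delta$,
$$\max_t\Phi(W_t)\ge c\,\frac{\sqrt{L\log r}}r\qquad\text{and}\qquad\max_t\|W_t\|_{\rm row}\ge c\,\frac{\sqrt L}r .$$

**Corollary.** Under the hypotheses of Theorem 2, suppose that $L\ge r^3\ell$. Then the optimal rank-$r$ online Gaussian discrepancy is $\Theta(\sqrt{L\log r}/r)$, and the optimal online vector discrepancy is $\Theta(\sqrt L/r)$.

For example, take $\delta=1/T$, $m\approx\log T$ and $r\approx(L/\ell)^{1/3}$. The optimum is then $(\log T)^{1/6+o(1)}$. The stated bounds of [CGRT, KRR, A] give $(\log T)^{1/2}$, and (2) gives $(\log T)^{1/3+o(1)}$.

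The last result holds for all ranks. It shows that the Komlós bound for Gaussian discrepancy cannot be achieved online.

**Theorem 3.** Let $N=\min(m,T)$ be sufficiently large. For every online algorithm that outputs unit vectors in $\ell_2$, there is a fixed input on which, with probability at least $1-N^{-1/2}$,
$$\Phi(W_T)\ge c\,\frac{(\log N)^{1/4}}{(\log\log N)^{7/4}}.$$

**What remains open.** When $T/\delta$ is polynomial in $m$, Theorem 1 does not improve the known order. For $m=T$ and unrestricted rank, the exponent of $\log T$ is only shown to lie between $1/4$ and $1/2$. Our algorithm also uses log-concave sampling, so it does not match the $O(mr)$ time per round of [CGRT].

**Ideas and credit.** We use a fixed-point walk, following Liu, Sah and Sawhney [LSS] and [CGRT]. Non-Gaussian stationary laws appear in [SV, AT]. Coupling several walks so that they never all stall is due to [A]. Lower bounds by repeated random guessing come from [BJSS, KRR].

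The new ingredient in Theorem 1 is a stationary law that caps the *operator norm* of the atypical part of the state. A few saturated singular values do not obstruct the walk, and saturating many of them is very unlikely. The new ingredient in Theorems 2 and 3 is to play simultaneously on row sets of different sizes, matched to the spectrum of the algorithm's past outputs.

## 2. Preliminaries

We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The orthogonal projection onto $E$ is $\Pi_E$.

The function $\Phi$ is a norm. Both $\Phi$ and $\|\cdot\|_{\rm row}$ are subadditive when matrices are placed side by side. For $M\in\mathbb R^{m\times d}$, Cauchy–Schwarz and the Gaussian maximal inequality give
$$\sqrt{2/\pi}\,\|M\|_{\rm row}\le\Phi(M)\le\min(\sqrt d,\sqrt{2\ell})\,\|M\|_{\rm row}.\tag{3}$$

**Lemma 4.** If $\|M\|_{\rm row}\le\rho$ and $\|M\|_F^2\le s\rho^2$ with $s\ge1$, then $\Phi(M)\le C\rho\sqrt{\log(2s)}$.

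*Proof.* Take $\rho=1$, and let $\tau_i\le1$ be the nonzero row norms. For $x\ge1$ we have $e^{-x/\tau_i^2}\le\tau_i^2e^{-x}$. Hence $\mathbb P(\|M\xi\|_\infty>t)\le2se^{-t^2/2}$ for $t\ge\sqrt2$. Integrating proves the claim. ∎

We also use Gaussian concentration, the Gaussian Poincaré inequality, and Sudakov's inequality. The last says that if $y_1,\dots,y_n$ have pairwise distances at least $\tau$, then $\mathbb E\max_i\langle y_i,\xi\rangle\ge c\tau\sqrt{\log n}$.

## 3. Proof of Theorem 1

We first build an algorithm whose outputs have norm between a small constant and $1$. We then complete its outputs to unit vectors.

### 3.1 The stationary law

Fix an integer $d\ge50$, a real $s\in[1,d]$, and $\Lambda\ge1$. Put
$$\sigma^2=\frac sd,\qquad a=\sigma(\sqrt d+\sqrt{2\ell}),\qquad\rho=400\Big(1+\sqrt{\frac{\Lambda}{sd}}\Big).$$
For $Z\in\mathbb R^{m\times d}$ define
$$h(Z)=\min_Y\Big\{d\|Y\|_F^2+\Lambda(\|Y\|-\rho)_++\Lambda(\|Z-Y\|_{\rm row}-a)_+\Big\},$$
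$$H(Z)=\frac{\|Z\|_F^2}{2\sigma^2}+h(Z).$$
The minimum is attained. The function $h$ is nonnegative and convex, being a partial minimum of a jointly convex function. It is $\Lambda$-Lipschitz for $\|\cdot\|_{\rm row}$, and it vanishes when $\|Z\|_{\rm row}\le a$.

Let $\nu$ be the probability law with density proportional to $e^{-H}$. Let $\gamma_\sigma$ be the law with independent $N(0,\sigma^2)$ entries. Gaussian concentration and a union bound over rows give $\gamma_\sigma(\|Z\|_{\rm row}\le a)\ge1/2$. Therefore
$$d\nu/d\gamma_\sigma\le2e^{-h}.$$

For $|v|\le1$, call $Z$ *good for $v$* if
$$h(Z)\le\Lambda\qquad\text{and}\qquad|Z^\top v|\le\sigma(\sqrt d+\sqrt{2\Lambda}).$$
By the density bound and Gaussian concentration, each of these two conditions fails with $\nu$-probability at most $2e^{-\Lambda}$.

If $h(Z)\le\Lambda$, then $Z=X+Y$ with
$$\|X\|_{\rm row}\le a+1\le2a,\qquad\|Y\|\le\rho+1,\qquad\|Y\|_F^2\le\Lambda/d\le s\rho^2.$$
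Applying (3) to $X$ and Lemma 4 to $Y$ gives
$$\Phi(Z)\le C\Big(\sqrt{s\ell}+\sqrt{\tfrac{\Lambda\log(2s)}{sd}}\Big),\qquad
\|Z\|_{\rm row}\le C\Big(\sqrt{s(1+\tfrac\ell d)}+\sqrt{\tfrac\Lambda{sd}}\Big).\tag{4}$$

### 3.2 One step of the walk

Given a state $Z$ and an input $v$, let $f(x)=H(Z+vx^\top)$ for $x\in\mathbb R^d$. One step proceeds as follows.

1. Draw $y$ uniformly from the ball $B(0,1/2)$.
2. Draw $x$ from $B(y,1/2)$ with density proportional to $e^{-f}$.
3. Move to $Z+vx^\top$.

Always $|x|\le1$. The step also preserves $\nu$. This is trivial for $v=0$. For $v\ne0$, consider a fibre $\{Z+vx^\top:x\in\mathbb R^d\}$. On it, the step is the two-stage Gibbs sampler for the joint density proportional to $e^{-f(x)}\mathbf 1\{|x-y|\le1/2\}$. The $x$-marginal of this density is the conditional law of $\nu$ on the fibre.

The key fact is that the walk moves a constant distance from every good state.

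**Lemma 5.** Let $c_0=10^{-4}$. If $Z$ is good for $v$, then $\mathbb P(|x|>c_0)\ge3/4$.

*Proof.* Let $A$ be the closed ball $B(0,c_0)$, and let $x_*$ minimize $f$ on $A$. Put $Z_*=Z+vx_*^\top$ and $z=Z_*^\top v$. Since $\sigma\sqrt d\ge1$,
$$h(Z_*)\le2\Lambda,\qquad|z|\le2\sigma(\sqrt d+\sqrt\Lambda).$$
Let $Y$ attain the minimum defining $h(Z_*)$, and put $b=Y^\top v$. Then $\|Y\|_F^2\le2\Lambda/d$ and $|b|\le\|Y\|\le\rho+2\le2\rho$.

*Step 1: a large disc on which $f$ is small.* Let $F$ be the span of the eigenvectors of $Y^\top Y$ with eigenvalue at most $\rho^2/2$. Its codimension is at most $4\Lambda/(d\rho^2)\le d/100$. Set $E=F\cap b^\perp\cap z^\perp$, so that
$$\operatorname{codim}E\le d/100+2\le d/2.$$
Let $\kappa=2/\rho^2$ and $p=x_*-\kappa b$. We have $|\kappa b|\le4/\rho\le1/100$, so $|p|\le1/50$. We claim that
$$f(p+e)\le f(x_*)+3d\qquad\text{for all }e\in E\text{ with }|e|\le1.\tag{5}$$

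Write $w=e-\kappa b$ and $Y'=Y+vw^\top$, so that $f(p+e)=H(Z_*+vw^\top)$. Since $|v|\le1$,
$$Y'^\top Y'\preceq Y^\top Y-bb^\top+(b+w)(b+w)^\top.\tag{6}$$
Now $b+w=(1-\kappa)b+\kappa(e/\kappa)$. Convexity of the square gives
$$(b+w)(b+w)^\top\preceq(1-\kappa)bb^\top+ee^\top/\kappa.$$
Thus $Y'^\top Y'\preceq Y^\top Y+(\rho^2/2)ee^\top$. The right side is block diagonal for $F\oplus F^\perp$, and it is at most $\rho^2$ on $F$. Hence $\|Y'\|\le\max(\|Y\|,\rho)$.

Taking traces in (6) and using $e\perp b$ gives $\|Y'\|_F^2\le\|Y\|_F^2+1$. Also $(Z_*+vw^\top)-Y'=Z_*-Y$. Using $Y'$ in the definition of $h$, we obtain
$$h(Z_*+vw^\top)\le h(Z_*)+d.$$

Since $e\perp z$ and $|w|^2\le2$, the quadratic part of $H$ increases by at most
$$\frac{2\langle z,w\rangle+|w|^2}{2\sigma^2}\le\frac{8(\sqrt d+\sqrt\Lambda)}{\rho\sigma}+\frac1{\sigma^2}\le\frac{16d}{400}+d\le2d.$$
This proves (5).

*Step 2: the random ball contains part of the disc.* The subspace $E$ does not depend on $y$, and
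$$\mathbb E\big[1-4|\Pi_Ey|^2\big]=\frac{\operatorname{codim}E+2}{d+2}\le\frac3{32}.$$
By Markov's inequality, $|\Pi_Ey|\ge1/4$ with probability at least $7/8$. Fix such a $y$, and let $e_0=\Pi_Ey/(2|\Pi_Ey|)$. Then
$$|e_0/2-y|^2\le\tfrac1{16}-\tfrac18+\tfrac14<0.44^2.$$

Choose a maximal set of points $e_1,\dots,e_n\in E\cap B(e_0,1/20)$ with pairwise distances greater than $2c_0$. Comparing volumes in $E$ gives $n\ge(40c_0)^{-d/2}$. The balls
$$A_j=(A+p+e_j)/2,\qquad 1\le j\le n,$$
are disjoint. They lie in $B(y,1/2)$, because $0.44+(c_0+\frac1{50}+\frac1{20})/2<\frac12$.

*Step 3: comparing masses.* For $x\in A$, convexity, (5) and the choice of $x_*$ give
$$f\big((x+p+e_j)/2\big)\le f(x)+3d/2.$$
Hence $\int_{A_j}e^{-f}\ge2^{-d}e^{-3d/2}\int_Ae^{-f}$. It follows that
$$\mathbb P(x\in A\mid y)\le\frac{2^de^{3d/2}}n\le(160e^3c_0)^{d/2}\le\frac18.$$
Together with Step 2, this proves the lemma. ∎

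### 3.3 Two coupled walks

**Proposition 6.** There is an online algorithm that outputs $x_t\in\mathbb R^{2d}$ with $|x_t|\le1$ and has the following property. For every fixed input, with probability at least $1-14Te^{-\Lambda}$, for all $t$:

- $|x_t|\ge c_0/\sqrt2$;
- the matrix $\sum_{i\le t}v_ix_i^\top$ satisfies both bounds in (4), with a larger $C$.

*Proof.* Start two walks at $Z_0',Z_0''\sim\nu$. In round $t$, draw $n=\lceil8\Lambda\rceil$ independent candidate increments for each walk, as in §3.2. Sort the first list by increasing norm and the second by decreasing norm. Pick one uniformly random position, and let $x_t',x_t''$ be the entries of the two lists at that position. Move the walks by these increments, and output $x_t=(x_t',x_t'')/\sqrt2$.

Given the past, each chosen increment is a uniformly random member of an i.i.d. list, so it has the law in §3.2. By induction, $Z_t'\sim\nu$ and $Z_t''\sim\nu$ for all $t$.

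In a given round, both states are good except with probability $8e^{-\Lambda}$. If they are good, Lemma 5 and Hoeffding's inequality show that at least half of each list has norm above $c_0$, except with probability $2e^{-n/8}\le2e^{-\Lambda}$. The opposite orderings then force $\max(|x_t'|,|x_t''|)>c_0$.

The two final states have $h\le\Lambda$ except with probability $4e^{-\Lambda}$. Outside all these exceptional events, every state satisfies (4). The proposition follows from
$$\sum_{i\le t}v_ix_i^\top=\tfrac1{\sqrt2}\,[\,Z_t'-Z_0',\ \ Z_t''-Z_0''\,].\qquad∎$$

### 3.4 Completion to unit vectors

Now let $r$ and $s$ be as in Theorem 1. Put $q=(1-c_0^2/2)^{1/2}$ and $\beta=(1-\sqrt q)/4$. For $j\ge0$ let
$$d_j=\lfloor\beta rq^{j/2}\rfloor,\qquad s_j=\min(s,d_j),\qquad\Lambda_j=L+j+5.$$
Let $J$ be the first index with $d_J<50$.

We run levels $0,\dots,J$ with independent randomness. Level $j<J$ is the algorithm of Proposition 6 with parameters $(d_j,s_j,\Lambda_j)$. Level $J$ is the rank-two algorithm of [CGRT]. The total rank is $2$ if $J=0$, and otherwise at most $r/2+2\le r$.

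In round $t$, set $\alpha_{t,0}=1$. For $j=0,\dots,J$, give level $j$ the vector $q^{-j}\alpha_{t,j}v_t$ if $\alpha_{t,j}\le q^j$, and the zero vector otherwise. Call its output $x_{t,j}$, and set
$$\alpha_{t,j+1}=\alpha_{t,j}\sqrt{1-|x_{t,j}|^2}.$$
Output $u_t=(\alpha_{t,j}x_{t,j})_{j=0}^J$, padded with zeros. Since $|x_{t,J}|=1$, the squared norms telescope to $|u_t|^2=1$.

The input to a level depends only on the randomness of earlier levels. Conditionally on that randomness it is a fixed input. So the conclusions of Proposition 6 and of (1), the latter with $\delta/2$ in place of $\delta$, all hold except with probability
$$\delta/2+\sum_j14Te^{-\Lambda_j}\le\delta.$$
When they hold, induction gives $\alpha_{t,j}\le q^j$ for all $t$ and $j$. The $j$-th block of columns of $W_t$ is then $q^j$ times the partial sum of level $j$.

For $j<J$ we have
$$d_j\ge crq^{j/2},\qquad s_jd_j\ge sd_j^2/r\ge csrq^j,\qquad\Lambda_j\le(j+6)L.$$
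So block $j$ contributes at most $Cq^{j/2}\sqrt{j+6}$ times each bound in Theorem 1. These factors have a bounded sum.

Finally, $q^J\le C/r^2$. By (1) and (3), the last block contributes at most $C\sqrt{\ell+L}/r^2$ in either norm, which is also within both bounds. This proves Theorem 1. ∎

**Remark on computation.** The function $h$ is the value of an explicit convex program. Each sampled density is a Gaussian or a uniform density on a ball, multiplied by the exponential of a concave Lipschitz function. Standard log-concave samplers [LV] can therefore be used to implement the steps approximately. None of the theorems relies on this remark.

## 4. Proof of Theorem 2

A *strategy* is a deterministic online algorithm. Presenting the zero vector leaves the current matrix unchanged.

**Lemma 7.** Let $r\ge2$, $m\ge2r+2$, and let $k\ge\sqrt r$ be an integer. There is a family $\mathcal T$ of at most $e^{2rk}$ input sequences of length $k$ with the following property. For every starting matrix and every rank-$r$ strategy, some sequence in $\mathcal T$ leads to a matrix $W$ with
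$$\|W\|_{\rm row}\ge c\sqrt{k/r},\qquad\Phi(W)\ge c\sqrt{k\log r/r}.$$

*Proof.* Fix disjoint sets of rows $I,I'$ of sizes $r+1$ and $\lfloor\sqrt r\rfloor+1$. Fix a 1-net $\mathcal N$ of the unit sphere of $\mathbb R^r$ with $|\mathcal N|\le3^r$. For each $z\in\mathbb R^r$, some $b\in\mathcal N$ has $\langle b,z\rangle\ge|z|/2$.

*The family.* We maintain $m\times r$ matrices $\Theta,\Theta'$, initially zero and supported on the rows $I$ and $I'$ respectively. Let $E$ be the span of the eigenvectors of $\Theta^\top\Theta$ with eigenvalue at least $k/\sqrt r$.

In each round, use a fixed rule to choose unit vectors $x,x'$ supported on $I,I'$ with $\Theta^\top x=0$ and $\Theta'^\top x'=0$. Put $v=(x+x')/\sqrt2$. Then make three choices:

- present either $v$ or $0$;
- select $b\in\mathcal N$;
- either add $x(\Pi_{E^\perp}b)^\top$ to $\Theta$, or add $x'(\Pi_Eb)^\top$ to $\Theta'$.

We check that this is well defined. Orthogonality gives $\|\Theta\|_F^2,\|\Theta'\|_F^2\le k$ throughout, so $\dim E\le\sqrt r$. An update of $\Theta$ adds $pp^\top$ to $\Theta^\top\Theta$, where $p\perp E$ and $|p|\le1$. Hence $E$ only grows, and
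$$\|\Theta\|^2\le k/\sqrt r+1\le2k/\sqrt r.\tag{7}$$
The rows of $\Theta'$ therefore stay in $E$. Thus $\operatorname{rank}\Theta'<|I'|$ and $\operatorname{rank}\Theta<|I|$, so $x'$ and $x$ exist.

Let $\mathcal T$ be the set of all resulting input sequences. It does not depend on the strategy, and $|\mathcal T|\le(4\cdot3^r)^k\le e^{2rk}$.

*Choosing a sequence.* Let $W$ be the current matrix, $u$ the strategy's response to $v$, and $W^+=W+vu^\top$. Then $\langle\Theta+\Theta',W^+\rangle=\langle\Theta+\Theta',W\rangle$.

Suppose $|\Pi_{E^\perp}u|\ge1/\sqrt2$. The vectors $\Pi_{E^\perp}W^\top x$ and $\Pi_{E^\perp}(W^+)^\top x$ differ by $\Pi_{E^\perp}u/\sqrt2$. So one of them, say $z$, has norm at least $1/4$. Present $0$ or $v$ accordingly, take $b$ with $\langle b,z\rangle\ge1/8$, and update $\Theta$. This raises $\langle\Theta+\Theta',W\rangle$ by at least $1/8$.

Otherwise $|\Pi_Eu|\ge1/\sqrt2$, and the same argument works with $x'$ and $\Theta'$. After $k$ rounds,
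$$\langle\Theta,W\rangle\ge k/16\qquad\text{or}\qquad\langle\Theta',W\rangle\ge k/16.$$
In either case, Cauchy–Schwarz gives $\|W\|_{\rm row}\ge c\sqrt{k/r}$. In the second case it gives $\|W\|_{\rm row}\ge c\sqrt k\,r^{-1/4}$, and (3) yields the bound on $\Phi$.

*The first case.* Let $M$ be the restriction of $W$ to the rows $I$, and put $\tau=\frac1{32}\sqrt{k/(r+1)}$. Take a maximal $\tau$-separated set of rows of $M$, of size $n$. If $n\ge r^{1/4}$, Sudakov's inequality finishes the proof.

Otherwise, replace each row of $M$ by a nearest member of this set. The resulting matrix $M'$ has rank at most $n$, and $\|M-M'\|_F\le\sqrt k/32$. Also $\|M'\|_F\le C\sqrt r\,\Phi(W)$ by (3). Using (7),
$$\frac k{32}\le\langle\Theta,M'\rangle\le\|\Theta\|\sqrt n\,\|M'\|_F\le C\sqrt k\,r^{3/8}\,\Phi(W).$$
Hence $\Phi(W)\ge c\sqrt k\,r^{-3/8}\ge c'\sqrt{k\log r/r}$. ∎

*Proof of Theorem 2.* Let $k=\lfloor L/(8r)\rfloor$. If $k<\sqrt r$, then $\sqrt{L\log r}/r\le C$. In that case it suffices to present one standard basis vector, provided $c$ is small.

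Suppose $k\ge\sqrt r$. Since $\delta\ge e^{-T}$, we have $L\le2T$ and so $k\le T$. Present $n=\lfloor T/k\rfloor$ independent uniform members of $\mathcal T$, followed by zeros.

Condition on the algorithm's random seed and on the preceding blocks. By Lemma 7, the next block produces both desired bounds with probability at least $e^{-2rk}\ge e^{-L/4}$. Since $L\ge16k$,
$$ne^{-L/4}\ge\frac{\delta e^{3L/4}}{4k}\ge2\delta.$$
So some block succeeds with probability at least $1-e^{-2\delta}>\delta$. Averaging over the input gives a fixed input with this property. ∎

## 5. Proof of Theorem 3

We first show that, in a short game, the set of all rows that a strategy can be made to produce has large Gaussian width. We then realize a constant fraction of this width in a single input.

**Lemma 8.** Let $\eta_1,\dots,\eta_k$ be independent uniform signs. Let $b_t$ be vectors in a finite-dimensional Euclidean space, with $b_t$ determined by $\eta_1,\dots,\eta_{t-1}$. Suppose that always $\sum_tb_tb_t^\top\preceq I$. Then for every seminorm $\psi$,
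$$\mathbb E\,\psi\Big(\sum_t\eta_tb_t\Big)\le\sqrt{\pi/2}\;\mathbb E\,\psi(\xi).$$

*Proof.* Realize $\eta_t=\operatorname{sign}g_t$ with independent standard Gaussians $g_t$, and take $\xi$ independent of them. Put
$$G=\sum_tg_tb_t+\Big(I-\sum_tb_tb_t^\top\Big)^{1/2}\xi.$$
Integrating out $\xi,g_k,\dots,g_1$ in that order gives $\mathbb Ee^{\langle\theta,G\rangle}=e^{|\theta|^2/2}$. So $G$ is standard Gaussian. Also $\mathbb E[G\mid\eta]=\sqrt{2/\pi}\sum_t\eta_tb_t$. Jensen's inequality finishes the proof. ∎

Let $k=2^J$. Let $\mathcal T_k$ be the set of all sequences of $k$ vectors in the unit ball of $\mathbb R^{4k}$ whose entries lie in $k^{-2}\mathbb Z$. Then $\log|\mathcal T_k|\le Ck^2\log k$.

**Lemma 9.** Fix a strategy of any rank. Let $K$ be the set of all rows of all matrices $W_k$ that it produces on inputs from $\mathcal T_k$, and let $\psi(\theta)=\max_{y\in K}|\langle y,\theta\rangle|$. For $k$ larger than a universal constant,
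$$\omega:=\mathbb E\,\psi(\xi)\ge D_k:=c\sqrt k/J^{3/2}.$$

*Proof.* All responses to inputs from $\mathcal T_k$ lie in a finite-dimensional space $\mathcal H$. We analyse a random play that adapts to the strategy. Each of its outcomes belongs to $\mathcal T_k$, so its final rows belong to $K$.

For $0\le j\le J$, fix disjoint row sets $I_j$ of sizes $n_j=2k/2^j$. We maintain a matrix $\Theta_j$ supported on the rows $I_j$, with rows in $\mathcal H$, and a positive semidefinite operator $B_j$ on $\mathcal H$. All start at zero.

Put $E_0=\mathcal H$. Let $E_{j+1}$ be the span of the eigenvectors of $B_j$ with eigenvalue at least $2^{j+1}$. The following invariants will hold:

- (i) $\sum_j\operatorname{tr}B_j$ equals the number of rounds played.
- (ii) The rows of $\Theta_j$ and the range of $B_j$ lie in $E_j$.
- (iii) $\|B_j\|\le3\cdot2^j$.

They imply $E_0\supseteq E_1\supseteq\dots\supseteq E_{J+1}=\{0\}$. Moreover $\operatorname{rank}\Theta_j\le n_j/2$. For $j\ge1$ this follows from $\dim E_j\le k/2^j$. For $j=0$ it holds because each round adds a matrix of rank at most one.

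*One round.* Let $x_j$ be an extreme point of $\{x\in[-1,1]^{I_j}:\Theta_j^\top x=0\}$. At least $n_j/2$ of its entries are $\pm1$. Put
$$v=\sum_{j=0}^J\frac{x_j}{\sqrt{(J+1)n_j}},$$
so that $|v|\le1$. Obtain $\tilde v$ by rounding the entries of $v$ toward zero to multiples of $k^{-2}$.

Let $u$ be the response that the strategy would give to $\tilde v$. Let $p_j$ be the projection of $u$ onto $E_j\cap E_{j+1}^\perp$, so that $\sum_j|p_j|^2=1$.

Now draw a uniform sign $\eta$. Present $\tilde v$ if $\eta=1$, and $0$ otherwise. In both cases update
$$\Theta_j\leftarrow\Theta_j+\eta\,x_jp_j^\top,\qquad B_j\leftarrow B_j+p_jp_j^\top.$$

Since $p_j\perp E_{j+1}$, the update does not change $B_j$ on $E_{j+1}$. On $E_{j+1}^\perp$ it leaves all eigenvalues below $2^{j+1}+1$. So every $E_j$ only grows, and the invariants persist.

*Lower estimate.* Because $\Theta_j^\top v=0$, the conditional expected change of $\langle\Theta_j,W\rangle$ in one round is
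$$\tfrac12\big\langle\Theta_j+x_jp_j^\top,\tilde vu^\top\big\rangle
=\tfrac12\langle x_j,v\rangle|p_j|^2+\tfrac12\big\langle\Theta_j+x_jp_j^\top,(\tilde v-v)u^\top\big\rangle.$$
The rows of $\Theta_j+x_jp_j^\top$ have norm at most $k$. So the last term is at most $n_j/(2k)$ in absolute value. Summing over the rounds, the final matrices satisfy
$$\mathbb E\langle\Theta_j,W_k\rangle\ge\frac14\sqrt{\frac{n_j}{J+1}}\;\mathbb E\operatorname{tr}B_j-\frac{n_j}2.\tag{8}$$

*Upper estimate.* Each row $\theta$ of the final $\Theta_j$ has the form $\sum_t\eta_tb_t$. Here $b_t$ is determined by the earlier signs, and $\sum_tb_tb_t^\top\preceq B_j\preceq3\cdot2^jI$. Lemma 8 gives $\mathbb E\psi(\theta)\le3\cdot2^{j/2}\omega$. Since the rows of $W_k$ belong to $K$,
$$\mathbb E\langle\Theta_j,W_k\rangle\le3n_j2^{j/2}\omega.\tag{9}$$

Combining (8), (9) and $n_j2^j=2k$ gives
$$\mathbb E\operatorname{tr}B_j\le4\sqrt{2k(J+1)}\,(3\omega+1).$$
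Summing over $j$ and using (i), we get $k\le4\sqrt{2k}\,(J+1)^{3/2}(3\omega+1)$. This proves the lemma. ∎

The function $\psi$ is Lipschitz with constant $\max_{y\in K}|y|\le\sqrt{\pi/2}\,\omega$. The Poincaré inequality gives $\mathbb E\psi(\xi)^2\le(1+\pi/2)\omega^2$. By the Paley–Zygmund inequality,
$$\mathbb P\big(\psi(\xi)\ge D_k/2\big)\ge0.09.\tag{10}$$

*Proof of Theorem 3.* Choose a power of two $k$ of order $\sqrt{\log N/\log\log N}$ such that $|\mathcal T_k|\le N^{1/4}$. Present $n=\lfloor N/(4k)\rfloor$ independent uniform members of $\mathcal T_k$, each on its own set of $4k$ coordinates. Present zeros afterwards. The rows of a block never change once that block has ended.

Fix the algorithm's seed. All its possible responses then lie in one finite-dimensional space. Let $\gamma$ be the standard Gaussian measure on that space, and define the increasing sets
$$A_i=\{\xi:\ |\langle y,\xi\rangle|\ge D_k/2\text{ for some final row }y\text{ of the first }i\text{ blocks}\}.$$

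Given the first $i$ blocks, the algorithm acts on the next block as a strategy. By (10), there is a set of $\gamma$-measure at least $0.09$, each point of which lies in $A_{i+1}$ for at least one choice of the next block. So, whenever $\gamma(A_i)\le0.04$,
$$\mathbb E\big[\gamma(A_{i+1})-\gamma(A_i)\ \big|\ \text{first }i\text{ blocks}\big]\ge0.05/|\mathcal T_k|.$$
The increments are nonnegative and sum to at most $1$. Therefore, for large $N$,
$$\mathbb P\big(\gamma(A_n)\le0.04\big)\le20|\mathcal T_k|/n\le N^{-1/2}.$$

On the complementary event,
$$\Phi(W_T)\ge0.02\,D_k\ge c\,\frac{(\log N)^{1/4}}{(\log\log N)^{7/4}}.$$
Averaging over the seed and then fixing the input completes the proof. ∎
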